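\documentclass[preprint,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal lattice gauge fields via modulation in circuit QED:\\ The Creutz ladder and the Hofstadter lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the frequencies of coupled transmons gives photons a synthetic gauge field, at the price of a reduced hopping rate. We determine the largest rate that any modulation can produce in the time-averaged Hamiltonian, and construct drives that attain it. A field-free Creutz ladder with leg coupling $J$ acquires the phase $\phi$ at the optimal rate $J/(1+2|\sin(\phi/2)|)$, with four steps per period at every length. On the square lattice the optimal rate is given by the ground-state energy per bond of the frustrated XY model. We prove that it is $(5+\sqrt5)J/10$, $(1+\sqrt3)J/4$, $2J/3$ and $J/\sqrt2$ at flux $2\pi/5$, $\pi/2$, $2\pi/3$ and $\pi$, and at least $2J/\pi$ at every flux. All these values exceed the Bessel limit $0.582J$ of harmonic modulation. For an arbitrary gauge field on a hypercubic lattice, we obtain any fixed fraction below one of the optimal rate in linear time.
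\end{abstract}

\maketitle

\section{Introduction}

Arrays of superconducting qubits are natural simulators of interacting bosons. The transmon anharmonicity supplies an on-site interaction, and a fixed capacitor or inductor lets photons hop between sites~\cite{Houck}. A magnetic field has to be added by hand, because the photons carry no charge.

Alaeian \emph{et al.}~\cite{Alaeian} proposed to do this by modulating the transmon frequencies harmonically, and took the Creutz ladder~\cite{Creutz} as their target. A link of bare strength $J$ then becomes complex, and its modulus is multiplied by the Bessel function $|\mathcal J_1|\le0.582$. Rosen \emph{et al.}~\cite{Rosen} implemented site modulation on a $4\times4$ array, with an effective rate of about $0.34J$. A proposal for flux $\pi/2$ reaches about $0.55J$~\cite{Petiziol}. Other experiments modulate the coupling elements instead~\cite{Roushan,Hung}, which needs different hardware. The lost rate matters, since it sets the kinetic energy scale against which decoherence competes.

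More recently, Kum \emph{et al.}~\cite{Kum} cast the design of on-site phase pulses as a linear program. Working with phase kicks in multiples of $2\pi/3$, they used translation symmetry to find an optimal six-pulse sequence for a Hofstadter model. Friese \emph{et al.}~\cite{Friese} allowed arbitrary phases and showed that the general optimisation is NP-hard. They gave an algorithm with approximation ratio $O(\sqrt m)$ for $m$ couplings, and found numerically that its overhead for the Hofstadter model saturates with size. Their run time is the inverse of the rate studied here.

In this article we solve the optimisation exactly, over all waveforms, for the Creutz ladder at every $\phi$ and for the infinite Hofstadter lattice at four fluxes. For the remaining uniform fluxes we give an exact variational formula and an explicit drive that exceeds the Bessel limit. For arbitrary fields on hypercubic lattices we replace the ratio $O(\sqrt m)$ by $1+\varepsilon$. The optimal Hofstadter drives are moving vortex lattices. These lattices are known from the study of Josephson arrays~\cite{Teitel,Halsey,Straley}, but we know of no earlier proof that they are the global minima at flux $2\pi/5$, $\pi/2$ and $2\pi/3$, so we supply one.

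Section~\ref{sec:impl} sets up the problem and treats arbitrary fields. Sections~\ref{sec:creutz} and~\ref{sec:hof} deal with the two target models. Section~\ref{sec:plaq} proves the single-plaquette inequality behind the Hofstadter optima, and Section~\ref{sec:concl} lists what remains open.

\section{Circuit QED implementation}\label{sec:impl}

\subsection{Modulated transmon lattice}

In the rotating wave approximation, and with $\hbar=1$, a lattice of flux-tunable transmons with fixed couplings $J_{ij}>0$ is described by~\cite{Alaeian}
\begin{equation}
\hat H(t)=\sum_i\big[\omega_0+\dot\theta_i(t)\big]\hat n_i+\hat V-\sum_{\langle ij\rangle}J_{ij}\big(\hat a_i^\dagger\hat a_j+\text{h.c.}\big),
\qquad \hat V=-\Omega\sum_i\hat n_i^2 .
\end{equation}
The frequency shifts $\dot\theta_i$ may have any shape and may include static detunings. The integration constants $\theta_i(0)$ are a choice of gauge. We write $z_i=e^{i\theta_i}$ and take the $z_i$ to have period $T$.

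\subsection{Rotating frame and the attainable couplings}

The unitary $\exp[-i\sum_i(\omega_0t+\theta_i)\hat n_i]$ commutes with $\hat V$ and leads to
\begin{equation}
\hat H_{\rm rot}(t)=\hat V-\sum_{\langle ij\rangle}J_{ij}\big(z_i\bar z_j\,\hat a_i^\dagger\hat a_j+\text{h.c.}\big).
\end{equation}
Its time average $\hat H_{\rm eff}$ is obtained by replacing $z_i\bar z_j$ with
\begin{equation}
C_{ij}=\langle z_i\bar z_j\rangle=\frac1T\int_0^T z_i\bar z_j\,dt .
\end{equation}

We call an assignment of unit complex numbers to the sites a \emph{pattern}. The attainable arrays $(C_{ij})$, indexed by the bonds, form the compact convex hull $\mathcal K$ of the arrays $(z_i\bar z_j)$. Indeed, every average lies in $\mathcal K$, and every point of $\mathcal K$ is produced by holding finitely many patterns for suitable fractions of the period. Long-time averages of aperiodic drives lie in $\mathcal K$ as well. This convex description is that of Refs.~\cite{Kum,Friese}, and goes back to the theory of Hamiltonian simulation~\cite{Bennett}. For a nonzero dimensionless target $h_{ij}$, the \emph{optimal rate} is
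\begin{equation}\label{gstar}
g_*=\max\{g:\ J_{ij}C_{ij}=g\,h_{ij}\text{ on every bond, for some }C\in\mathcal K\}.
\end{equation}
Every optimality statement below refers to this quantity.

The average controls the dynamics of a fast drive, as a standard integration by parts shows~\cite{Burgarth}. Consider $M$ photons and let $W=\max_i\sum_jJ_{ij}$, so that the hopping terms have norm at most $MW$. The operator $\hat S(t)=\int_0^t(\hat H_{\rm rot}-\hat H_{\rm eff})\,ds$ is periodic and obeys $\|\hat S\|\le MWT$. The propagator $\hat U$ of $\hat H_{\rm rot}$ satisfies
\begin{equation}
e^{i\hat H_{\rm eff}t}\hat U(t)-1=-ie^{i\hat H_{\rm eff}t}\hat S\hat U-\int_0^te^{i\hat H_{\rm eff}s}\big(\hat H_{\rm eff}\hat S-\hat S\hat H_{\rm rot}\big)\hat U\,ds .
\end{equation}
Therefore, whatever the size of the lattice,
\begin{equation}\label{error}
\big\|\hat U(t)-e^{-i\hat H_{\rm eff}t}\big\|\le MWT\big[1+2t(MW+|\Omega|M^2)\big].
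\end{equation}
A step between patterns is made with a short detuning pulse. If these pulses occupy a fraction $\epsilon$ of the period on each site, each $C_{ij}$ changes by at most $4\epsilon$. This adds at most $4\epsilon MWt$ to Eq.~(\ref{error}).

\subsection{Arbitrary gauge fields}

Let the circuit consist of $N$ sites of $\mathbb Z^d$ with nearest-neighbour bonds, and let $J_{ij}$ and $h_{ij}$ be arbitrary. We adapt Baker's shifting technique~\cite{Baker}. Fix integers $\ell\ge2$ and $k\ge3$. For each shift $s=0,\dots,\ell-1$, assign the site $\mathbf r$ to the block with label $(\lfloor(r_\mu-s)/\ell\rfloor)_{\mu=1}^d$, and colour the blocks as a checkerboard. Every bond joins two different blocks for exactly one value of $s$, and those two blocks have opposite colours.

On each block $B$, solve Eq.~(\ref{gstar}) for the internal bonds, using only $k$th roots of unity. This is a linear program over at most $k^{\ell^d}$ patterns. Call its value $g_B$, with $g_B=\infty$ if $h$ vanishes on $B$.

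The regular $k$-gon contains the disc of radius $\cos(\pi/k)$. Hence each $z_i$ of a globally optimal drive can be replaced, independently on each site, by a random $k$th root of unity with mean $z_i\cos(\pi/k)$. This shows that $g_0=\min_{s,B}g_B\ge g_*\cos^2(\pi/k)$. The uniform mixture of all patterns gives $C=0$, so by convexity every block can be run at exactly the rate $g_0$. By Carath\'eodory's theorem it needs at most $2d\ell^d+1$ patterns.

Now divide the period into $2\ell$ equal slots labelled by $(s,\pm)$. In each slot run all blocks of shift $s$ in parallel, multiplying the patterns of the black blocks by $\pm1$. A bond between blocks cancels between the two signs, and an internal bond is unaffected. The target is thus produced exactly, at the rate
\begin{equation}\label{ptas}
g=\Big(1-\frac1\ell\Big)g_0\ \ge\ \Big(1-\frac1\ell\Big)\cos^2\Big(\frac\pi k\Big)\,g_* .
\end{equation}
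The construction needs at most $\ell N$ linear programs, each of size independent of $N$. Each site changes phase at most $2\ell(2d\ell^d+1)$ times per period. Any fixed accuracy is therefore reached with $O(N)$ arithmetic operations, although the constant is exponential in $\ell^d$.

On a rectangular piece of the square lattice there is also a universal guarantee:
\begin{equation}\label{universal}
|C_{ij}|\le0.557\ \text{ on every bond}\quad\Longrightarrow\quad C\in\mathcal K .
\end{equation}
If $C\notin\mathcal K$, there are weights $w_{ij}=|w_{ij}|e^{iA_{ij}}$ for which $\mathrm{Re}\sum\bar w_{ij}C_{ij}$ exceeds $\max_\theta\sum|w_{ij}|\cos(\theta_i-\theta_j-A_{ij})$. It is therefore enough to find, for every $A$, random phases for which each cosine has mean at least $0.557$.

Choose a gauge with $A=0$ on horizontal bonds, and extend $A$ arbitrarily to the vertical bonds outside the rectangle. Let $\xi_y$ be independent uniform angles, and set
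\begin{equation}
\chi_{x,y}=\xi_{y+1}-\xi_y-A_{(x,y+1),(x,y)},\qquad
\theta_{x,y}=\xi_y+\tfrac14(\sin\chi_{x,y}-\sin\chi_{x,y-1}).
\end{equation}
The $\chi_{x,y}$ are uniform, and independent for different $y$. On a vertical bond the argument of the cosine is $\chi_{x,y}+\frac14(\sin\chi_{x,y+1}-2\sin\chi_{x,y}+\sin\chi_{x,y-1})$. The mean is then $\mathcal J_1(\frac12)\mathcal J_0(\frac14)^2>0.2346$. On a horizontal bond the argument is a sum of two independent sinusoids of amplitude at most $\frac12$. The mean is then at least $\mathcal J_0(\frac12)^2>0.8807$. Exchanging rows and columns with probability one half gives more than $0.557$ on every bond, which proves Eq.~(\ref{universal}).

\section{First target model: The bosonic Creutz ladder}\label{sec:creutz}

Consider an open ladder of $N\ge2$ rungs, with bare couplings $J_h$, $J_d$ and $J_v$ on the legs, diagonals and rungs. The desired hopping term is $g\hat H_C$, where
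\begin{equation}
\hat H_C=-\sum_n\Big[e^{i\phi}\big(\hat a_{n+1}^\dagger\hat a_n+\hat b_n^\dagger\hat b_{n+1}\big)+t_d\big(\hat b_n^\dagger\hat a_{n+1}+\hat a_n^\dagger\hat b_{n+1}\big)+t_v\hat a_n^\dagger\hat b_n+\text{h.c.}\Big],
\end{equation}
with $t_d\ge0$ and $t_v$ real. The averages required on the legs, diagonals and rungs are
\begin{equation}
\Lambda=\frac{ge^{i\phi}}{J_h},\qquad D=\frac{gt_d}{J_d},\qquad R=\frac{gt_v}{J_v}.
\end{equation}

On one plaquette, define $X_\pm=z_{a_n}\pm z_{b_{n+1}}$ and $Y_\pm=z_{b_n}\pm z_{a_{n+1}}$. Any drive that realises the target has $\langle|X_\pm|^2\rangle=\langle|Y_\pm|^2\rangle=2(1\pm D)$ and $\langle Y_\pm\bar X_\pm\rangle=2(R\pm\Lambda)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|R\pm\Lambda|\le1\pm D .
\end{equation}

Take the value of $g$ that saturates the lower sign, and write $\Lambda-R=(1-D)e^{i\Delta}$. We drive the two legs oppositely, $z_{a_n}=\bar z_{b_n}=e^{i\vartheta_n}$. The leg, diagonal and rung factors are then $e^{i(\vartheta_{n+1}-\vartheta_n)}$, $e^{i(\vartheta_{n+1}+\vartheta_n)}$ and $e^{2i\vartheta_n}$. The drive consists of four patterns:
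\begin{equation}\label{four}
\begin{array}{c|l|c}
\text{step}&\text{pattern}&\text{fraction of the period}\\ \hline
1&\vartheta_n=0&(D+\mathrm{Re}\,\Lambda)/2\\
2&\vartheta_n=(-1)^n\pi/2&(D-\mathrm{Re}\,\Lambda)/2\\
3&\vartheta_n=\pi\lfloor n/2\rfloor+[\pi-(-1)^n\Delta]/2&(1-D)/2\\
4&\text{pattern 3 shifted by one rung}&(1-D)/2
\end{array}
\end{equation}
Patterns 1 and 2 give the factors $(1,1,1)$ and $(-1,1,-1)$. Pattern 3 gives $(e^{i\Delta},-1,-e^{-i\Delta})$ for even $n$ and $(-e^{-i\Delta},1,-e^{i\Delta})$ for odd $n$. Patterns 3 and 4 therefore average to $(i\sin\Delta,0,-\cos\Delta)$ for every $n$. The average over the full period is
\begin{equation}
\big(\mathrm{Re}\,\Lambda+i(1-D)\sin\Delta,\ D,\ \mathrm{Re}\,\Lambda-(1-D)\cos\Delta\big)=(\Lambda,D,R),
\end{equation}
as required. The fractions sum to one, and they are non-negative when $D\ge|\mathrm{Re}\,\Lambda|$. We have thus shown that, for every length,
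\begin{equation}\label{creutz}
g_*=\left(\frac{t_d}{J_d}+\left|\frac{e^{i\phi}}{J_h}-\frac{t_v}{J_v}\right|\right)^{-1}
\qquad\text{whenever}\qquad\frac{t_d}{J_d}\ge\frac{|\cos\phi|}{J_h}.
\end{equation}

The condition holds for every circuit on the chiral line $\phi=\pi/2$, on both sides of the topological transition. It also holds for every $\phi$ if the circuit is built as the field-free version of the target, with $(J_h,J_d,J_v)=J(1,t_d,t_v)$ and $t_d,t_v>0$. In that case
\begin{equation}
g_*=\frac{J}{1+2|\sin(\phi/2)|}.
\end{equation}

When $t_v=0$ the rung couplers may be left out. The rung averages $R_n=\langle z_{a_n}\bar z_{b_n}\rangle$ are then unconstrained. Under the same condition, the drive~(\ref{four}) with $R=\mathrm{Re}\,\Lambda$ attains $g_\infty=(t_d/J_d+|\sin\phi|/J_h)^{-1}$. Conversely, Eq.~(\ref{cs}) now reads $|\bar R_n+R_{n+1}-2\Lambda|\le2(1-D)$. The imaginary parts of the $R_n$ telescope over the $N-1$ plaquettes, which leaves $(N-1)(|\mathrm{Im}\,\Lambda|+D-1)\le1$. Hence
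\begin{equation}
g_\infty\le g_*\le\frac{N}{N-1}\,g_\infty .
\end{equation}
At the flat-band point $\phi=\pi/2$, $t_d=1$, with $J_h=J_d=J$, we have $g_\infty=J/2$. No modulation can therefore give a long flat-band ladder the rate $0.582J$ that the harmonic drive gives a single link.

\section{Second target model: The Hofstadter lattice}\label{sec:hof}

Take an open $L\times L$ square lattice with uniform coupling $J$. The target is $h_{ij}=e^{iA_{ij}}$, where $A$ has anticlockwise circulation $\Phi=2\pi f$ around each plaquette. We denote the optimal rate by $g_L$.

A pattern is conveniently described by the gauge-invariant angles
\begin{equation}
\gamma_{ij}=\theta_i-\theta_j-A_{ij}=-\gamma_{ji}.
\end{equation}
A set of angles comes from a pattern exactly when its circulation around every plaquette is $-\Phi$ modulo $2\pi$. The $\theta_i$ are then recovered by summing $\gamma+A$ along any path. We call such angles \emph{admissible}. Admissibility is preserved by lattice translations and quarter turns. A drive has rate $g$ exactly when $\langle e^{i\gamma_{ij}}\rangle=g/J$ on every bond.

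Let
\begin{equation}
\mathcal E_L=\frac1{2L(L-1)}\max_\theta\sum_{\langle ij\rangle}\cos\gamma_{ij},
\end{equation}
which is minus the ground-state energy per bond of the frustrated XY model. Averaging $\langle\cos\gamma_{ij}\rangle=g/J$ over the bonds gives $g_L\le J\mathcal E_L$.

For a converse, tile the plane with $\ell\times\ell$ blocks of sites, each carrying the angles that attain $\mathcal E_\ell$. Flip the sign of $z$ on alternate blocks for half of the time, so that the bonds between blocks average to zero. Then average over the $\ell^2$ translations and four rotations of the tiling. Among these $4\ell^2$ placements, a given directed bond coincides exactly once with each of the $4\ell(\ell-1)$ directed bonds of a block. Opposite directions cancel the imaginary parts, so $\langle e^{i\gamma}\rangle=(1-1/\ell)\mathcal E_\ell$ on every bond. Restricting this drive to the $L\times L$ lattice gives
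\begin{equation}
(1-1/\ell)\,\mathcal E_\ell\le g_L/J\le\mathcal E_L\qquad\text{for all }L,\ell\ge2 .
\end{equation}
It follows that $\limsup\mathcal E_\ell\le\inf\mathcal E_L$. The limit $\eta(f)=\lim\mathcal E_L$ therefore exists, and
\begin{equation}\label{xy}
\eta(f)\le\frac{g_L}{J}\le\frac{L}{L-1}\,\eta(f).
\end{equation}
Thus the optimal rate of a large lattice is fixed by the XY ground-state energy. Complex conjugation gives $\eta(1-f)=\eta(f)$.

Halsey's staircase states~\cite{Halsey} yield a drive for every flux. Let $\xi_m$ be $\xi-\pi fm$, reduced modulo $\pi$ to $[-\pi/2,\pi/2)$. From each site with $x+y=m$, give the upward bond the angle $\xi_m$ and the rightward bond the angle $-\xi_m$. The circulation is $2(\xi_{m+1}-\xi_m)\equiv-\Phi$, so these angles are admissible. Sweeping $\xi$ uniformly makes every $\xi_m$ uniform, and gives
\begin{equation}\label{stair}
g=\frac J\pi\int_{-\pi/2}^{\pi/2}e^{i\xi}d\xi=\frac{2J}{\pi}\approx0.637J .
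\end{equation}
For $f=p/q$ one may instead use the $q$ values $\xi=\frac\pi q(j-\frac{q-1}2)$, $j=0,\dots,q-1$. A change of $m$ only permutes them, and the rate rises to $J/[q\sin(\pi/2q)]$.

The XY energy is a quadratic form in $z$, so $\eta(f)\le\|H_f\|/4$, where $H_f$ is the Harper operator with unit hopping. It is known that $\|H_f\|\le2\sqrt2$ for $\frac14\le f\le\frac12$~\cite{Boca}. The drive~(\ref{stair}) therefore reaches at least the fraction $2\sqrt2/\pi>0.9$ of $J\eta(f)$ throughout $\frac14\le f\le\frac34$.

We now turn to four special fluxes, and label the plaquettes by integers $(X,Y)$. For $f=1/q$ with $q=2,3,5$, define the class of a plaquette as $X+Y$ mod $2$, $X+Y$ mod $3$ and $X+2Y$ mod $5$, respectively. In step $j$ of $q$ equal steps, call the plaquettes of class $j$ vortices. Give their sides the anticlockwise angle $\beta=(2\pi-\Phi)/4$, and set all other angles to zero. Every other plaquette borders four, two or one vortices, respectively, so its circulation is $-\Phi$. Over a period each bond carries $\beta$ once and $-\beta$ once. The rate is therefore $J(q-2+2\cos\beta)/q$.

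For $f=1/4$ we use the three angles
\begin{equation}\label{angles}
\alpha=\arctan\sqrt2,\qquad\beta=\frac{3\pi}4-\alpha,\qquad\delta=\alpha-\frac\pi4 .
\end{equation}
They obey $\cos\alpha+\cos\beta+\cos\delta=\sqrt3$ and $\sin\beta-\sin\alpha=\sin\delta$. Define the class as $2X+Y$ mod $4$. For classes $0,1,2,3$, give the (left, right, bottom, top) sides the anticlockwise angles
\begin{equation}
(\alpha,\alpha,\beta,\beta),\quad(0,0,-\beta,-\delta),\quad(-\alpha,-\alpha,\delta,\delta),\quad(0,0,-\delta,-\beta).
\end{equation}
Shared sides receive opposite values, and the circulations are $3\pi/2,-\pi/2,-\pi/2,-\pi/2$. Over the four translates, the two bond directions average to $(1+\cos\alpha)/2$ and $(\cos\beta+\cos\delta)/2$. Adding the four translates turned through $90^\circ$ gives $(1+\sqrt3)/4$ on every bond.

These drives work at every $L$, and they are optimal as $L\to\infty$:
\begin{equation}\label{table}
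\begin{array}{c|cccc}
\Phi&2\pi/5&\pi/2&2\pi/3&\pi\\ \hline
\eta&\ (5+\sqrt5)/10\ &\ (1+\sqrt3)/4\ &\ 2/3\ &\ 1/\sqrt2\ \\
&0.724&0.683&0.667&0.707\\
\text{steps per period}&5&8&3&2
\end{array}
\end{equation}
For $\Phi=\pi$ the matching upper bound is the spectral bound above. The other three are proved in the next section.

\section{The four-site plaquette}\label{sec:plaq}

We divide the energy $u(\gamma)=1-\cos\gamma$ of each bond between its two plaquettes, in such a way that the vortex lattice is optimal plaquette by plaquette. This is the strategy of an $m$-potential~\cite{Slawny}, and the task is to find a suitable division. Throughout, $f\in\{\frac15,\frac14,\frac13\}$. Degrees are used only to name particular angles, and all formulas are in radians.

\subsection{Sharing the bond energy}

Write $x_+=\max(x,0)$, and let $\lambda_s(x)=u(s)+(x-s)\sin s$ be the tangent to $u$ at $s$. We will use
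\begin{equation}\label{tangent}
u(x_+)\ge\lambda_s(x)\qquad\text{for }|x|\le\pi\text{ and }0\le s\le46^\circ .
\end{equation}
On $[0,\pi/2]$ this follows from convexity. For $x<0$ it follows from $\lambda_s(x)\le\lambda_s(0)\le0$. On $[\pi/2,\pi]$ the function $u$ is concave, so only $x=\pi$ remains to be checked. There $\lambda_s(\pi)$ increases with $s$, and equals $1.988<2$ at $s=46^\circ$.

Let $\beta$ be the angle of the previous section, namely $72^\circ$, $80.26^\circ$ or $60^\circ$. Put $\rho=u-\lambda_\beta$. On $[0,\beta]$ this function is convex and decreases to zero. Define the energy per vortex $E$ and a constant $\kappa$ by
\begin{equation}
\begin{aligned}
f=\tfrac15,\tfrac13:&\quad E=4u(\beta),&&\kappa=0,\\
f=\tfrac14:&\quad E=2[u(\alpha)+u(\beta)+u(\delta)]=6-2\sqrt3,&&\kappa=2\rho(\alpha)+2u(\delta)\approx0.0906 .
\end{aligned}
\end{equation}
For $0\le y\le\pi$ we introduce a transfer $\tau=v+w$, where
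\begin{equation}
v(y)=3u\big((y-\Phi)_+/3\big),\qquad w(y)=\big[\kappa-\rho(\min(y,\beta))\big]_+ .
\end{equation}
A plaquette that sees the anticlockwise angle $x\in[-\pi,\pi]$ on one of its sides is charged
\begin{equation}
\psi(x)=u(x_+)+\mathrm{sgn}(x)\,\tau(|x|).
\end{equation}
The two charges of a bond add up to its energy, $\psi(x)+\psi(-x)=u(x)$.

We record two bounds on the transfer. For $f=\frac15,\frac13$ we have $w=0$, and
\begin{equation}\label{tau1}
\tau(y)\le(y-\Phi)_+^2/6\le(y-\Phi)_+/3 .
\end{equation}
For $f=\frac14$ we have $\rho(40^\circ)\approx0.0957>\kappa$, so $\tau$ vanishes on $[0,40^\circ]$. It is at most $\kappa$ on $[40^\circ,\beta]$. On $[\beta,\pi]$ it is convex, with $\tau(\pi)\approx0.493<\pi/6$. Hence
\begin{equation}\label{tau2}
\tau(y)\le y/6 .
\end{equation}
In all three cases $\tau(y)\le y/3$ and $0\le w\le\kappa$.

\subsection{The plaquette inequality}

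Let $x_1,\dots,x_4\in[-\pi,\pi]$ be the angles around a plaquette. Their sum is $2\pi(n-f)$, with vorticity $n\in\{-1,0,1,2\}$. We show that
\begin{equation}\label{local}
\Psi\equiv\sum_{j=1}^4\psi(x_j)\ \ge\ nE+4\kappa(n-f).
\end{equation}

\emph{Vorticity $n=1$.} The right side is $E+3\kappa$. We first check that
\begin{equation}\label{line}
\psi(x)\ge\lambda_\beta(x)+\kappa\qquad\text{for }-\pi\le x\le150^\circ .
\end{equation}
For $x<0$ this follows from $\psi(x)\ge x/3$, $\sin\beta>1/3$ and $\lambda_\beta(0)+\kappa=\kappa-\rho(0)\le0$. On $[0,\beta]$ it follows from $w\ge\kappa-\rho$.

On $[\beta,150^\circ]$ the difference of the two sides is $G=\rho+v$. This function is continuously differentiable, and $G(\beta)=G'(\beta)=0$ because $\beta\le\Phi$. Its second derivative is $\cos x$, plus $\frac13\cos\frac{x-\Phi}3$ when $x>\Phi$. This is positive below $90^\circ$. Above $90^\circ$ it is decreasing for $f=\frac15,\frac14$, and negative for $f=\frac13$. So $G$ is first convex and then concave, and only the endpoint needs checking. One finds $G(150^\circ)\approx0.184$, $0.016$ and $0.051$ for $f=\frac15,\frac14,\frac13$. This proves Eq.~(\ref{line}).

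The sum $\sum_j\lambda_\beta(x_j)$ depends only on $\sum_jx_j$. Evaluating it on the vortex plaquette of Section~\ref{sec:hof} gives $E-\kappa$. Equation~(\ref{line}) therefore yields $\Psi\ge E+3\kappa$ whenever no angle exceeds $150^\circ$.

Suppose now that one angle $x$ exceeds $150^\circ$. The other three have mean $s=(2\pi-\Phi-x)/3\in[20^\circ,46^\circ]$. Since $\sin s>1/3$, Eq.~(\ref{tangent}) and $\tau(y)\le y/3$ give $\psi\ge\lambda_s$ on all of $[-\pi,\pi]$. Hence $\Psi\ge F(x)\equiv\psi(x)+3u(s)$. With $y=\pi-x\le30^\circ$,
\begin{equation}
F'(x)=\sin y-2\cos\frac{\pi-\Phi}{3}\,\sin\frac y3\ge0 ,
\end{equation}
so $\Psi\ge F(150^\circ)$. At $x=150^\circ$ the mean $s$ is $46^\circ$, $40^\circ$ or $30^\circ$, and in each case $\tau(s)=0$. Thus $F(150^\circ)$ is the value of $\Psi$ on $(150^\circ,s,s,s)$, which we have already bounded below by $E+3\kappa$.

\emph{Vorticity $n=0$.} The right side is $-\kappa$. Call a side \emph{debited} if its angle is $-y<0$ with $\tau(y)>0$. Let there be $m$ debited sides, and let $\sigma$ be the sum of their $y$. The other $4-m$ angles sum to $\sigma-\Phi$, and each of them satisfies $\psi(x)\ge u(x_+)$.

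If $m=0$, then $\Psi\ge0$. If $m=1$, the other three sides contribute at least $v(y)$. This is trivial for $y\le\Phi$, and otherwise follows from Eq.~(\ref{tangent}) with $s=(y-\Phi)/3$. Hence $\Psi\ge-w(y)\ge-\kappa$.

If $m\ge2$, we use $\lambda_{30^\circ}(x)\ge x/2-0.128$ on the remaining sides, of which there are at most two. This gives
\begin{equation}\label{crude}
\Psi\ge\frac{\sigma-\Phi}2-0.256-\sum_{\rm debited}\tau(y).
\end{equation}
For $f=\frac15,\frac13$ every debited $y$ exceeds $\Phi$. By Eq.~(\ref{tau1}) the last sum is at most $(\sigma-2\Phi)/2$, so $\Psi\ge\Phi/2-0.256>0$. For $f=\frac14$, Eq.~(\ref{tau2}) gives $\Psi\ge\sigma/3-\pi/4-0.256$, which is positive when $\sigma\ge\pi$.

This leaves $f=\frac14$ with $m\ge2$ and $\sigma<\pi$. Every debited $y$ then lies between $40^\circ$ and $140^\circ$, and satisfies
\begin{equation}\label{affine}
\tau(y)\le\tau(\alpha)+(y-\alpha)\sin\delta .
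\end{equation}
For $y\le\beta$ this holds because $\tau=\kappa-\rho$ is concave there, with slope $\sin\beta-\sin\alpha=\sin\delta$ at $\alpha$. On $[\beta,150^\circ]$ the function $\tau$ is convex, and at $150^\circ$ the two sides are $0.272$ and $0.341$. We apply Eq.~(\ref{affine}) to the debited sides and Eq.~(\ref{tangent}) with $s=\delta$ to the others:
\begin{equation}
\Psi\ge m\big[\alpha\sin\delta-\tau(\alpha)\big]+(4-m)\big[u(\delta)-\delta\sin\delta\big]-\frac\pi2\sin\delta .
\end{equation}
The first bracket is about $0.102$ and the second is negative, so the bound is weakest at $m=2$. Because $\alpha-\delta=\pi/4$, it then equals $2\rho(\alpha)-2\kappa+2u(\delta)=-\kappa$.

\emph{Vorticity $n=2$.} The non-negative numbers $\pi-x_j$ sum to $\Phi$. Hence all $x_j$ are positive, and $\Psi\ge\sum_ju(x_j)\ge8-\Phi^2/2>5.8$. The right side of Eq.~(\ref{local}) is below $5.71$.

\emph{Vorticity $n=-1$.} Here $\Psi\ge-4\tau(\pi)$. For $f=\frac15,\frac14,\frac13$ the values of $4\tau(\pi)$ are $2.29$, $1.97$ and $0.72$, while those of $E$ are $2.76$, $2.54$ and $2$. So $\Psi\ge-E$, and Eq.~(\ref{local}) is proved.

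\subsection{From the plaquette to the lattice}

Take any pattern on the $L\times L$ lattice, and choose its angles $\gamma_{ij}=-\gamma_{ji}$ in $[-\pi,\pi]$. Summing $\Psi$ over the plaquettes gives $\sum_{\langle ij\rangle}u(\gamma_{ij})+O(L)$. Summing $2\pi(n-f)$ gives the circulation around the boundary, which is $O(L)$. Equation~(\ref{local}) therefore implies $\sum u(\gamma_{ij})\ge fEL^2-O(L)$, that is,
\begin{equation}
\eta(f)\le1-\frac{fE}{2}.
\end{equation}
For $f=\frac15,\frac14,\frac13$ the right side equals $(5+\sqrt5)/10$, $(1+\sqrt3)/4$ and $2/3$. This completes the proof of Eq.~(\ref{table}).

The same count shows why the phases should be left unrestricted. Take $f=\frac13$ in the Landau gauge, and allow only cube roots of unity as the $z_i$. Every angle is then $0$ or $\pm2\pi/3$. Vorticity two is impossible, and a vortex needs two positive sides, so $\sum_ju((x_j)_+)\ge3n$. The rate of a large lattice is then at most $J/2$, against $2J/3$ for the three-step drive above.

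\section{Conclusion}\label{sec:concl}

We have determined how much hopping must be given up when a gauge field is made by modulating site frequencies alone. For the Creutz ladder the answer is Eq.~(\ref{creutz}), attained in four steps at any length. For a uniform field on the square lattice it is the XY energy of Eq.~(\ref{xy}), which we evaluated exactly at four fluxes. The rates in Eq.~(\ref{table}) are $14$ to $25$ per cent above the Bessel limit. They are ideal values, about twice the ratio used in Ref.~\cite{Rosen}, and Eq.~(\ref{error}) states how fast the drive must be to realise them. For other fields, Eqs.~(\ref{ptas}) and~(\ref{universal}) give a nearly optimal drive and a guaranteed rate. The modulation commutes with any density--density interaction, so the optimal rates also apply to hard-core photons and to fermions.

Several questions remain open. Outside the condition in Eq.~(\ref{creutz}), we have for the ladder only the upper bound~(\ref{cs}). We have no closed form for $\eta(f)$ at general flux. The best constant in Eq.~(\ref{universal}) lies between $0.557$ and $0.648$, the upper value following from $\|H_{181/437}\|<2.5911$~\cite{Shchukin}. Finally, our bounds concern the time-averaged Hamiltonian with fixed couplers. They do not constrain tunable couplers, or slow drives that rely on higher Floquet orders.

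\begin{thebibliography}{99}
\bibitem{Houck} A. A. Houck, H. E. T\"ureci, and J. Koch, Nat. Phys. \textbf{8}, 292 (2012).
\bibitem{Alaeian} H. Alaeian \emph{et al.}, ``Lattice gauge fields via modulation in circuit QED: The bosonic Creutz ladder,'' arXiv:1805.12410.
\bibitem{Creutz} M. Creutz, Phys. Rev. Lett. \textbf{83}, 2636 (1999).
\bibitem{Rosen} I. T. Rosen \emph{et al.}, ``Implementing a synthetic magnetic vector potential in a 2D superconducting qubit array,'' arXiv:2405.00873.
\bibitem{Petiziol} F. Petiziol and A. Eckardt, ``Cavity-based reservoir engineering for Floquet-engineered superconducting circuits,'' arXiv:2205.15778.
\bibitem{Roushan} P. Roushan \emph{et al.}, Nat. Phys. \textbf{13}, 146 (2017).
\bibitem{Hung} J. S. C. Hung \emph{et al.}, ``Quantum simulation of the bosonic Creutz ladder with a parametric cavity,'' arXiv:2101.03926.
\bibitem{Kum} \"O. Kum, M. Zipper, L. Mathey, and M. Kliesch, ``Fermionic Hamiltonian engineering with local control,'' arXiv:2606.17158.
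\bibitem{Friese} T. J. Friese, \"O. Kum, A. W. Harrow, and M. Kliesch, ``Fast Hamiltonian engineering from cut polytope geometry,'' arXiv:2609.36006.
\bibitem{Teitel} S. Teitel and C. Jayaprakash, Phys. Rev. Lett. \textbf{51}, 1999 (1983).
\bibitem{Halsey} T. C. Halsey, Phys. Rev. B \textbf{31}, 5728 (1985).
\bibitem{Straley} J. P. Straley and G. M. Barnett, Phys. Rev. B \textbf{48}, 3309 (1993).
\bibitem{Bennett} C. H. Bennett \emph{et al.}, Phys. Rev. A \textbf{66}, 012305 (2002).
\bibitem{Burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).
\bibitem{Baker} B. S. Baker, J. ACM \textbf{41}, 153 (1994).
\bibitem{Boca} F. P. Boca and A. Zaharescu, ``Norm estimates of almost Mathieu operators,'' arXiv:math-ph/0201028.
\bibitem{Slawny} W. Holsztynski and J. Slawny, Commun. Math. Phys. \textbf{61}, 177 (1978).
\bibitem{Shchukin} E. Shchukin and P. van Loock, ``A counterexample to the Harper-norm silver-mean conjecture,'' arXiv:2611.23265.
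\end{thebibliography}
\end{document}
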